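# Subspace concentration from a central section

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böröczky and Henk proved that the cone-volume measure of a convex body with centroid at the origin satisfies the subspace concentration condition. We give a one-page proof, including the equality case, by adding a central section to the body and applying Minkowski's inequality on each parallel section. The same computation gives their stability theorem with the optimal exponent $1/2$ in place of $1/5$.

## 1. Introduction

A convex body is a compact convex set with nonempty interior. It is *centered* if its centroid is the origin. We write $|\cdot|$ for volume in the relevant dimension, $h_K$ for the support function and $S_K$ for the surface area measure. The *cone-volume measure* of a centered body $K\subset\mathbb R^n$ is
$$dV_K=\tfrac1n h_K\,dS_K .$$
Its total mass is $|K|$. For a linear subspace $L$ we abbreviate $V_K(L\cap S^{n-1})$ to $V_K(L)$.

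Our purpose is a simple proof of the following theorem ([1, Theorem 1.3], published in [2]).

**Theorem 1 (Böröczky–Henk).** *Let $K\subset\mathbb R^n$ be a centered convex body and $L$ a linear subspace of dimension $d$, where $0<d<n$. Then*
$$V_K(L)\le \frac dn\,|K|. \tag{1}$$
*Moreover, the following are equivalent:*

* *(a) equality holds in (1);*
* *(b) $K=C+M$, where $C$ and $M$ are compact convex sets lying in $L^\perp$ and in a subspace complementary to $L^\perp$, respectively;*
* *(c) $V_K$ is concentrated on $L\cup L'$ for some subspace $L'$ complementary to $L$.*

*In case (c), also $V_K(L')=\frac{n-d}{n}|K|$.*

### Previous work

Inequality (1) was proved for origin-symmetric polytopes by Henk, Schürmann and Wills [9] and by He, Leng and Li [7]. Böröczky, Lutwak, Yang and Zhang [3] proved the theorem for origin-symmetric bodies, and Henk and Linke [8] for centered polytopes.

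The simplest proof of the full theorem that I know of is that of Böröczky and Henk, which extends the method of [8]. It rests on the identity
$$nV_K(L)=d|K|+\int\langle\nabla f(x),x\rangle\,dx,\qquad f(x)=|K\cap(x+L^\perp)|.$$
The function $f$ need not be Lipschitz, or even continuous, up to the boundary of its support. Their proof therefore establishes upper semicontinuity of $f$, its radial boundary limits, and integrability of $\nabla f$. It applies the Gauss–Green theorem for Lipschitz fields on an exhausting sequence of domains, identifies the limiting boundary term, and estimates the gradient term. In the equality case it goes on to show that the centroids of the sections lie in a common affine subspace.

Among later papers, Eller and Henk [5] also use the divergence theorem, and Eller and Freyer [4] take (1) as an input. Lai and Wang [10] refine the case $d=1$ by symmetrization. Inequality (1) is also a limiting case of the much deeper centered logarithmic Minkowski inequality in the preprint [11].

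### What is new

The main contribution is the proof in Section 2. Its new step is to bound the mass *outside* $L$ from below by a mixed volume of $K$ and $K\cap L^\perp$. That mixed volume is computed by Fubini's theorem. The section function is never differentiated and its boundary values never occur. No divergence theorem, symmetrization or approximation argument is needed. In the equality case, the summand $M$ is written down directly.

From [8] and [1] I keep the idea of using the centroid through the concavity of the section function. As in [3] and [1], rigidity comes from the equality case of the Brunn–Minkowski inequality.

Sections 3 and 4 are supplements and are not needed for Theorem 1. They give short proofs of the stability theorems [1, Theorems 1.7 and 1.9], with better exponents.

### Tools

Theorem 1 uses two textbook facts. Let $A\subset\mathbb R^m$ be a convex body and $C\subset\mathbb R^m$ a nonempty compact convex set.

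**Mixed volumes** [13, §5.1]. For $t\ge0$, the volume $|A+tC|$ is a polynomial in $t$ of degree at most $m$. Its linear coefficient is
$$P(A,C)=\int_{S^{m-1}}h_C\,dS_A .$$

**Brunn–Minkowski** [13, §§7.1–7.2]. On convex bodies, $|\cdot|^{1/m}$ is concave under Minkowski combinations. The infinitesimal form of this is Minkowski's inequality: if $C$ is also a convex body, then
$$P(A,C)\ge m\,|A|^{1-1/m}|C|^{1/m}, \tag{2}$$
with equality if and only if $A$ and $C$ are homothetic.

## 2. Proof of Theorem 1

Put $k=n-d$. Let $\pi$ be the orthogonal projection onto $L$, and let $D$ be the interior of $\pi K$ in $L$. For $x\in D$ define
$$K_x=\{y\in L^\perp:x+y\in K\},\qquad C=K_0=K\cap L^\perp,\qquad r(x)=\left(\frac{|K_x|}{|C|}\right)^{1/k}.$$
Each $K_x$ is a convex body in $L^\perp$, and $r$ is concave by Brunn–Minkowski.

Let $\mathbb E$ denote the mean with respect to the probability density $|K_x|/|K|$ on $D$. Since $K$ is centered, $\mathbb E\,x=0$. Jensen's inequality gives
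$$\mathbb E\,r\le r(0)=1. \tag{3}$$

**The inequality.** The fibre of $K+tC$ over $x$ is $K_x+tC$, so
$$|K+tC|=\int_D|K_x+tC|\,dx.$$
Comparing coefficients of $t$ gives $P(K,C)=\int_DP(K_x,C)\,dx$.

Also, $h_C\le h_K$ because $C\subset K$, and $h_C=0$ on $L$ because $C\subset L^\perp$. Using (2) on each fibre, we obtain
$$n\,V_K(S^{n-1}\setminus L)\ \ge\ \int h_C\,dS_K\ =\ \int_DP(K_x,C)\,dx\ \ge\ k|K|\;\mathbb E\,\frac1r. \tag{4}$$
Since $1/r\ge2-r$, it follows from (3) that $\mathbb E(1/r)\ge1$. Thus $V_K(S^{n-1}\setminus L)\ge\frac kn|K|$, which is (1).

**(a) ⇒ (b).** If equality holds, then for almost every $x$ we have $1/r(x)=2-r(x)$, and equality holds in (2) for $K_x$ and $C$. So $r(x)=1$, and $K_x$ is a translate of $C$. Consider the compact convex set
$$M=\{z\in\mathbb R^n:z+C\subset K\}.$$
The closed set $C+M\subset K$ contains almost every fibre of $K$. Hence $C+M=K$.

A compact set contains no nontrivial translate of itself, so $M\cap L^\perp=\{0\}$. Moreover, $\pi M=\pi K$ is a neighbourhood of $0$ in $L$. The convex cone $N=\bigcup_{t\ge0}tM$ therefore satisfies
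$$N\cap L^\perp=\{0\},\qquad \pi N=L.$$
Given $z\in N$, choose $z'\in N$ with $\pi z'=-\pi z$. Then $z+z'\in N\cap L^\perp$, so $-z=z'\in N$. Thus $N$ is a linear subspace. It contains $M$ and is complementary to $L^\perp$.

**(b) ⇒ (c).** Put $L'=(\operatorname{lin}M)^\perp$, which is complementary to $L$. Every boundary point of $K$ lies in $C+\operatorname{relbd}M$ or in $\operatorname{relbd}C+M$. It accordingly has an outer unit normal in $L$ or in $L'$. The normal is unique at almost every boundary point, so $S_K$ and $V_K$ are concentrated on $L\cup L'$.

**(c) ⇒ (a).** We have $V_K(L)+V_K(L')=|K|$, so (1) must be an equality for both $L$ and $L'$. ∎

## 3. Sharp stability

Let $K$ be centered. For a convex body $Z$, let $Z'$ be the centered homothetic copy of $Z$ with $|Z'|=|K|$. The distances used in [1] are
$$\delta_{\rm vol}(K,Z)=\frac{|K\triangle Z'|}{|K|},\qquad \delta_{\rm hom}(K,Z)=\min\{\lambda\ge0: Z'\subset tK\subset e^\lambda Z'\text{ for some }t>0\}.$$
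From now on, the positive constants $c,\gamma,\varepsilon_0$ and the constants implicit in $\lesssim$ and $O(\cdot)$ depend only on $n$.

**Theorem 2.** *In the setting of Theorem 1, suppose that $V_K(L)\ge\frac{d-\varepsilon}{n}|K|$ with $0<\varepsilon<\varepsilon_0$. Put $C=K\cap L^\perp$. Then there is a $d$-dimensional compact convex set $M$, lying in a subspace complementary to $L^\perp$, such that*
$$\delta_{\rm vol}(K,C+M)\lesssim\varepsilon^{1/2},\qquad \delta_{\rm hom}(K,C+M)\lesssim\varepsilon^{1/(2n)}.$$
*The exponent $1/2$ is optimal for all $n$ and $d$, even if $C\subset L^\perp$ may be chosen freely.*

The exponents in [1, Theorem 1.7] are $1/5$ and $1/(5n)$. I do not claim that $1/(2n)$ is optimal.

Like [1], we use the quantitative form of (2) due to Figalli, Maggi and Pratelli [6, Theorem 1.1]. For convex bodies $A,C\subset\mathbb R^k$ with $|A|=r^k|C|$, it states that
$$P(A,C)\ge\frac{k|A|}{r}\,(1+c\alpha^2),\qquad \alpha=\min_s\frac{|A\triangle(s+rC)|}{|A|}. \tag{5}$$
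For $k=1$ this is trivial, since $\alpha=0$. We also use Prékopa's theorem that marginals of log-concave functions are log-concave [12], and the classical inclusion $-K\subset nK$ for centered $K$.

Three standard facts will handle normalizations. Here $B$ is the unit ball and $A,A'$ are convex bodies in $\mathbb R^m$, with $m\le n$.

**(F1)** *If $-A\subset nA$, then $B\subset A\subset n^{3/2}B$ after a linear map.* Indeed, John's theorem gives a position in which $B\subset A\cap(-A)\subset\sqrt m\,B$.

**(F2)** *If $\frac12B\subset A\subset2n^{3/2}B$ and $0<\rho\le n+1$, then $|(w+\rho A)\triangle A|\lesssim(\|w\|+|\rho-1|)\,|A|$.* Indeed, $|\rho A\triangle A|=|\rho^m-1|\,|A|$, and each line parallel to $w$ meets $(w+A)\triangle A$ in length at most $2\|w\|$.

**(F3)** *If $\frac12B\subset A$, $0<t<1$ and $|A\setminus A'|<\frac12|\frac t2B|$, then $(1-t)A\subset A'$.* Indeed, for $z\in A$ the ball $(1-t)z+\frac t2B$ lies in $A$. If its centre were outside $A'$, at least half of the ball would be outside $A'$.

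### Proof of Theorem 2

We keep the notation of Section 2. Since $-C\subset nC$, we may assume by (F1) that $B\subset C\subset n^{3/2}B$ in $L^\perp$. This requires only a linear change of the $L^\perp$ coordinates, which affects neither the hypothesis nor the conclusion.

For $x\in D$ we have $-x/n\in D$, and convexity gives $K_x+nK_{-x/n}\subset(n+1)C$. Hence
$$r(x)\le n+1,\qquad \operatorname{diam}K_x\lesssim1. \tag{6}$$

**Step 1: the fibres are close to translates of $C$.** Let $\alpha(x)$ be the minimum in (5) for $A=K_x$, and let $s(x)$ attain it. The function $\alpha$ is continuous on $D$; no regularity of $s$ will be needed.

Using (5) instead of (2) in (4) gives $\mathbb E[(1+c\alpha^2)/r]\le1+\varepsilon$. Adding $\mathbb E(r-2)\le-1$, we get
$$\mathbb E\,\frac{(1-r)^2+c\alpha^2}{r}\le\varepsilon .$$
Put $a=\alpha+|\log r|$. Since $(1-r)^2/r=4\sinh^2(\frac12\log r)\ge(\log r)^2$ and $r\le n+1$, we have $\mathbb E\,a^2\lesssim\varepsilon$. Therefore
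$$\mathbb E\,a\lesssim\sqrt\varepsilon. \tag{7}$$
Note also that $|r-1|\lesssim a$, by (6).

**Step 2: the translations are close to a linear map.** For a unit vector $v\in L^\perp$, set
$$\varphi_v(x)=\log\int_{K_x}e^{\langle v,y\rangle}dy-\log\int_Ce^{\langle v,y\rangle}dy .$$
The sets $K_x-s(x)$ and $r(x)C$ have equal volume, and they intersect by the choice of $s(x)$. By (6) they lie in a ball of radius $O(1)$ about the origin. So the averages of $e^{\langle v,y\rangle}$ over these two sets differ by $O(\alpha)$. Its averages over $r(x)C$ and over $C$ differ by $O(|r-1|)$. All three averages are $\gtrsim1$. Taking logarithms gives
$$\varphi_v=\langle v,s\rangle+k\log r+O(a)=\langle v,s\rangle+O(a). \tag{8}$$

By Prékopa's theorem $\varphi_v$ is concave on $D$. As $\varphi_v(0)=0$, there is a linear function $\ell_v$ with $\ell_v\ge\varphi_v$ on $D$. By (8), $\varphi_v+\varphi_{-v}=O(a)$, and so
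$$0\le\ell_v-\varphi_v\le(\ell_v-\varphi_v)+(\ell_{-v}-\varphi_{-v})=\ell_v+\ell_{-v}+O(a).$$
Take an orthonormal basis $(e_i)$ of $L^\perp$ and define
$$Tx=\sum_i\ell_{e_i}(x)e_i,\qquad \ell=\sum_i(\ell_{e_i}+\ell_{-e_i}).$$
The last inequality and (8) yield
$$\|s(x)-Tx\|\le b(x):=\ell(x)+\gamma a(x)\qquad(x\in D).$$
In particular $b\ge0$. Since $\ell$ is linear and $K$ is centered, $\mathbb E\,\ell=0$. Hence $\mathbb E\,b\lesssim\sqrt\varepsilon$ by (7).

**Step 3: the direct sum.** The set $D'=\{x\in D:r(x)>1/2\}$ is an open convex neighbourhood of $0$ in $L$. Let $M$ be the closure of $\{x+Tx:x\in D'\}$, and put $Z=C+M$.

On $D'$ we have $|C|\le2^k|K_x|$, so (F2) gives
$$|K_x\triangle(Tx+C)|\lesssim(a(x)+b(x))\,|K_x|.$$
On $D\setminus D'$ we have $a\ge\log2$, so $|K_x|\lesssim a(x)|K_x|$. Integrating,
$$|K\triangle Z|\lesssim|K|\;\mathbb E(a+b)\lesssim\sqrt\varepsilon\,|K|. \tag{9}$$

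**Step 4: the two distances.** Apply one linear map to both $K$ and $Z$ so that $B\subset K\subset n^{3/2}B$. This preserves (9) and both distances. Apply (F3) first to $(K,Z)$ and then to $(Z,K)$. For small $\varepsilon_0$, we obtain
$$(1-t)K\subset Z\subset(1-t)^{-1}K,\qquad t\lesssim\varepsilon^{1/(2n)},\quad t\le\tfrac12. \tag{10}$$
In particular $\frac12B\subset Z\subset2n^{3/2}B$. By (9), the centroid of $Z$ has norm $O(\sqrt\varepsilon)$ and $|Z|/|K|=1+O(\sqrt\varepsilon)$.

Now (F2) gives $|Z\triangle Z'|\lesssim\sqrt\varepsilon$. So (9), and hence (10), also hold with $Z'$ in place of $Z$. These are the two claimed estimates.

**Optimality.** For $0<\tau<1/2$, let $L=\mathbb R^d$ and let $K$ be the centered translate of the polytope
$$\{(x,y)\in[-1,1]^d\times\mathbb R^k:\ \|y\|_\infty\le1+\tau x_1\}.$$
Every facet with normal outside $L$ meets $C$, and all fibres are homothetic. So equality holds throughout (4). The function $r$ is affine, so $\mathbb E\,r=1$. Hence
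$$\varepsilon:=d-\frac{nV_K(L)}{|K|}=k\,\mathbb E\,\frac{(1-r)^2}{r}\lesssim\tau^2.$$
Let $Z'$ be any translate of a direct sum of the form (b). Its nonempty fibres all have the same volume $\beta$. In the original coordinates, the fibres of $K$ have volume $f(x)=2^k(1+\tau x_1)^k$, where $f\ge1$ and $\partial_1f\ge2\tau$. Thus
$$|K\triangle Z'|\ge\int_{[-1,1]^d}\min\{f,|f-\beta|\}\,dx\gtrsim\tau\gtrsim\sqrt\varepsilon\,|K|.\qquad∎$$

## 4. The $U$-functional

Put $\mu=V_K/|K|$. The functional $U(K)$ of Lutwak, Yang and Zhang can be defined as follows: $(U(K)/|K|)^n$ is the probability that $n$ independent samples from $\mu$ are linearly independent. This probability is invariant under invertible linear maps of $K$.

**Theorem 3.** *If $K$ is centered, then $U(K)\ge\frac{(n!)^{1/n}}n|K|$, with equality exactly for parallelepipeds. Suppose that $U(K)\le(1+\varepsilon)\frac{(n!)^{1/n}}n|K|$ with $0\le\varepsilon<\varepsilon_0$. Then $K$ lies in a parallelepiped $Q$ such that, for every facet $F$ of $Q$,*
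$$|F\setminus K|\lesssim\varepsilon|F|,\qquad |Q\setminus K|\lesssim\varepsilon|K|,\qquad(1-\gamma\varepsilon^{1/n})Q\subset K.$$

This is [1, Theorems 1.5 and 1.9], with $\varepsilon$ in place of $\varepsilon^{1/6}$. The first paragraph of the proof is the argument of [8] and [1].

*Proof.* Let $p(u)=\mu(\{u,-u\})$, so that $p\le1/n$ by (1). Choosing the samples one at a time and applying (1) to their span gives
$$\left(\frac{U(K)}{|K|}\right)^n\ge\Big(1-\int p\,d\mu\Big)\prod_{j=2}^{n-1}\Big(1-\frac jn\Big)\ge\frac{n!}{n^n}.$$
For a parallelepiped, equality holds throughout. Under the near-equality hypothesis, we get $\int(\frac1n-p)\,d\mu\lesssim\varepsilon$.

Assume by (F1) that $B\subset K\subset n^{3/2}B$. The set $\Omega=\{p>\frac1{n+1}\}$ consists of at most $n$ antipodal pairs. By Markov's inequality, its complement has $V_K$-measure $O(\varepsilon)$, and hence $S_K$-measure $O(\varepsilon)$.

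For a unit vector $w$, the integral $\int|\langle w,u\rangle|\,dS_K(u)$ is twice the volume of the projection of $K$ onto $w^\perp$, so it is $\gtrsim1$. The total mass of $S_K$ is $O(1)$. For small $\varepsilon_0$ it follows that $\max_{u\in\Omega}\langle w,u\rangle\gtrsim1$. Therefore
$$Q=\{z:\langle z,u\rangle\le h_K(u)\text{ for all }u\in\Omega\}$$
satisfies $K\subset Q\subset RB$ with $R\lesssim1$. Being a bounded intersection of at most $n$ slabs, $Q$ is a parallelepiped.

Let $W$ be the union of the segments from $0$ to $\partial Q\setminus K$. Then $R^{-1}W\subset K$. Apart from the origin, this set misses the cones over the sets $F\cap K$, which lie in $K$ and have total volume $V_K(\Omega)$. Hence
$$|W|\le R^n\big(|K|-V_K(\Omega)\big)\lesssim\varepsilon.$$
Now $Q\setminus K\subset W$, $|F\setminus K|\le n|W|$ and $|F|\gtrsim1$. This gives the first two estimates. For $\varepsilon=0$ they give $K=Q$, and for $\varepsilon>0$ the inclusion follows from (F3). ∎
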